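\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hH}{\mathtt{H}}
\newcommand{\hI}{\mathtt{I}}
\newcommand{\hJ}{\mathtt{J}}
\newcommand{\dha}{d_{\mathrm{haus}}}
\newcommand{\EIH}{\mathtt{ExInHy}}
\newcommand{\EIP}{\mathtt{ErInPr}}
\DeclareMathOperator{\IS}{InSy}
\DeclareMathOperator{\law}{Law}

\begin{document}

\title[Exchangeable interval hypergraphs: a short proof]
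{A short proof of the representation theorems for exchangeable interval hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerstenberg proved that every exchangeable interval hypergraph on $\bN$ arises,
in law, by sampling from a random compact subset of the triangle
$\{(x,y):0\le x\le y\le1\}$. He deduced this from an almost sure representation
of erased-interval processes. We give short, self-contained proofs of both
results, including the homeomorphism between compact sets and ergodic
erased-interval processes. By Fubini's theorem along a single direction, a finite
sample is almost surely unchanged when the compact set is slightly perturbed. The
first result then follows by comparing sampling with and without replacement. For
the second, we consider the set of all intervals compatible with the first $n$
observations. These sets decrease, and their limit is the representing set.
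\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

By de Finetti's theorem, an exchangeable sequence of zeros and ones is a mixture
of iid sequences. A well-known proof \cite{DF} puts the first $n$ terms into an
urn, notes that replacement hardly matters when few balls are drawn, and lets
$n\to\infty$. It needs only a compact space of urns on which the law of a sample
depends continuously. We show that Gerstenberg's de Finetti theorem for interval
hypergraphs \cite{Ger} can be proved in the same way, and that its almost sure
refinement takes little more.

Write $[n]=\{1,\dots,n\}$, and $[a,b]=\{a,\dots,b\}$ for positive integers
$a\le b$. For a family $\hH$ of subsets of $[n]$, called \emph{edges}, a
permutation $\pi$ of $[n]$ and $k\le n$, put
\[
\pi(\hH):=\{\pi(e):e\in\hH\},\qquad \hH_{|k}:=\{e\cap[k]:e\in\hH\}.
\]

\begin{definition}
An \emph{interval system} on $[n]$ consists of $\emptyset$, all singletons and
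any collection of sets $[a,b]$ with $1\le a<b\le n$. These systems form the set
$\IS(n)$. An \emph{interval hypergraph} on $[n]$ is a family $\pi(\hI)$ with
$\hI\in\IS(n)$ and $\pi$ a permutation. An \emph{exchangeable interval hypergraph
on $\bN$} (EIH) is a sequence $H=(H_n)_{n\in\bN}$, where $H_n$ is a random
interval hypergraph on $[n]$, $(H_{n+1})_{|n}=H_n$ almost surely, and $\pi(H_n)$
has the law of $H_n$ for every permutation $\pi$ of $[n]$.
\end{definition}

Let $\Delta:=\{(x,y):0\le x\le y\le1\}$, with diagonal
$D:=\{(x,x):0\le x\le1\}$, and let $\IS(\infty)$ be the set of compact $K$ with
$D\subseteq K\subseteq\Delta$. We write $\dha$ for the Hausdorff distance induced
by the maximum norm, and use it for all non-empty subsets of $\Delta$; it does not
distinguish a set from its closure. The non-empty compact subsets of a compact
metric space form a compact space under the Hausdorff distance
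\cite[Section 7.3]{BBI}. Containing $D$ is a closed condition, so $\IS(\infty)$ is
compact.

Throughout, $U=(U_i)_{i\in\bN}$ is an iid sequence, uniform on the unit interval.
For $(x,y)\in\Delta$ and an arbitrary set $A\subseteq\Delta$ define
\begin{align*}
e_n(x,y)&:=\{i\in[n]:x<U_i<y\},\\
h_n(A)&:=\{e_n(z):z\in A\}\cup\{\{j\}:j\in[n]\}\cup\{\emptyset\}.
\end{align*}
These \emph{samples from $A$} are consistent:
\begin{equation}\label{eq:consistent}
h_n(A)_{|k}=h_k(A)\qquad(k\le n).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.5]{Ger}}]\label{thm:EIH}
For every EIH $H$ there is an $\IS(\infty)$-valued random variable $K$,
independent of $U$, such that $(h_n(K))_{n\in\bN}$ has the law of $H$.
\end{theorem}

The almost sure refinement concerns an ordered version of EIHs. For
$\hI\in\IS(n+1)$ and $j\in[n+1]$, let $\phi(\hI,j)\in\IS(n)$ result from deleting
$j$ from all edges and renumbering the other $n$ points in increasing order.

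\begin{definition}\label{def:EIP}
Let $(I,\eta)=(I_n,\eta_n)_{n\in\bN}$ be a process with $I_n\in\IS(n)$ and
$\eta_n\in[n+1]$. Put $\cF_n:=\sigma(I_m,\eta_m:m\ge n)$ and
$\cF_\infty:=\bigcap_n\cF_n$. We call $(I,\eta)$ an \emph{erased-interval process}
(EIP) if, for all $n$,
\begin{enumerate}
\item[(i)] $\eta_n$ is uniform on $[n+1]$ and independent of $\cF_{n+1}$;
\item[(ii)] $I_n=\phi(I_{n+1},\eta_n)$ almost surely.
\end{enumerate}
It is \emph{ergodic} if all events in $\cF_\infty$ have probability zero or one.
\end{definition}

Theorem \ref{thm:EIH} extends the representation of exchangeable hierarchies by
Forman, Haulk and Pitman \cite{FHP}. EIPs include Gnedin's composition structures
\cite{Gne} and the labeled R\'emy bridges of Evans, Gr\"ubel and Wakolbinger
\cite{EGW}. Closed sets with the Hausdorff distance already serve as parameters in
\cite{Gne}; related codings are used for coalescents in \cite{FLS} and for binary
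trees in \cite{LW}.

For general interval hypergraphs, the only earlier proof we know is that of
\cite{Ger}. (Statement numbers and comparisons refer to its arXiv version.) It
develops a calculus of iterated erasures and shows that the rescaled $I_n$ form a
Cauchy sequence. Its central fact is that a random rectangle almost surely does
not touch a compact set only along its boundary. This is derived by treating sides
and corners separately, using a covering theorem for isolated points in the
Sorgenfrey plane. Theorem \ref{thm:EIH} comes last, after every EIH has been
lifted to an EIP by a weak limit. We make three changes.
\begin{itemize}
\item We prove the fact about rectangles by moving all four sides outwards at
once. Boundary contact then occurs at no more than one instant. This replaces
Section 4 of \cite{Ger} by a few lines.
\item We prove Theorem \ref{thm:EIH} directly, by the urn argument of Diaconis and
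Freedman \cite{DF}. No EIP is involved, and the lifting becomes a consequence.
\item We write down the limit of an EIP as a decreasing intersection; see
\eqref{eq:An}. This removes the iterated erasures and the Cauchy argument.
\end{itemize}
We keep from \cite{Ger} the framework, the rescaling \eqref{eq:scale}, the idea of
excluding boundary contact, and the estimate in Lemma \ref{lem:GC}, which we
reprove. That a growing family of sets has disjoint boundaries is a familiar
device, for example in the proof of the portmanteau theorem
\cite[Theorem 2.1]{Bil}. No result of \cite{Ger} is assumed.

Section \ref{sec:main} states the remaining theorems and Section \ref{sec:proofs}
contains the proofs, apart from the fact about rectangles, which is in Section
\ref{sec:rect}. Section \ref{sec:appl} treats hierarchies and Martin boundaries.
First we recall how $\eta$ and $U$ are related.

\subsection{The exchangeable linear order}\label{sec:order}

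We take probability spaces to be complete, and discard a null set so that the
$U_i$ are distinct and irrational. Let $U_{1:n}<\dots<U_{n:n}$ be the order
statistics of $U_1,\dots,U_n$, and define the permutation $S_n$ by
$U_{S_n(a)}=U_{a:n}$. It is uniform and independent of the order statistics. Put
$\eta_n:=S_{n+1}^{-1}(n+1)$. Deleting the entry $n+1$, which stands at position
$\eta_n$, turns the list $S_{n+1}(1),\dots,S_{n+1}(n+1)$ into the list for $S_n$.
Hence
\begin{equation}\label{eq:erase}
S_n\big(\phi(\hI,\eta_n)\big)=S_{n+1}(\hI)_{|n}\qquad\text{for all }\hI\in\IS(n+1).
\end{equation}
It also follows that $S_n$ and $(\eta_1,\dots,\eta_{n-1})$ correspond bijectively,
so the $\eta_n$ are independent and uniform on $[n+1]$. By the law of large
numbers $U_i=\lim_nS_n^{-1}(i)/n$, so $U$ is almost surely a measurable function
of $\eta$. Applying this function to any sequence with the law of $\eta$ gives an
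iid uniform sequence $U$ with those ranks. We say that $U$ and $(S_n)$
\emph{correspond} to $\eta$.

In an EIP, repeated use of (i) shows that $\eta_1,\dots,\eta_{n-1},\cF_n$ are
independent for every $n$. Thus $\eta$ has a corresponding sequence $U$, and
\begin{equation}\label{eq:indep}
U\text{ is independent of }\cF_\infty.
\end{equation}

\section{Main results}\label{sec:main}

A finite system $\hI\in\IS(n)$ is rescaled to
\begin{equation}\label{eq:scale}
n^{-1}\hI:=D\cup\Big\{\Big(\frac{a-1}{n},\frac bn\Big):
a\le b,\ [a,b]\in\hI\Big\}\in\IS(\infty).
\end{equation}
In the other direction, let $O_k:=\{u\in\bR^k:0\le u_1<\dots<u_k\le1\}$, with the
conventions $u_0:=-1$ and $u_{k+1}:=2$. For $1\le a<b\le k$ consider the open
rectangle
\[
R_{ab}(u):=(u_{a-1},u_a)\times(u_b,u_{b+1}).
\]
For $K\in\IS(\infty)$, let $\phi^\infty_k(K,u)\in\IS(k)$ be the system that
contains $[a,b]$, $a<b$, exactly when $K$ meets $R_{ab}(u)$. This is an open
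condition on $(K,u)$, so $\phi^\infty_k$ is Borel measurable. With $U$ and $\eta$
corresponding, write $\law(K)$ for the law of
\begin{equation}\label{eq:sampled}
\big(\phi^\infty_n(K,U_{1:n},\dots,U_{n:n}),\eta_n\big)_{n\in\bN}.
\end{equation}
Let $\EIH$ and $\EIP$ be the sets of laws of EIHs and of EIPs. Both consist of
measures on a countable product of finite sets and carry the weak topology.

\begin{theorem}[{\cite[Theorem 2.4]{Ger}}]\label{thm:EIP}
Let $(I,\eta)$ be an EIP and let $U$ correspond to $\eta$.
\begin{enumerate}
\item[(a)] The sets $n^{-1}I_n$ converge almost surely to an $\IS(\infty)$-valued
random variable $I_\infty$ that is independent of $U$, and almost surely
\[
I_n=\phi^\infty_n(I_\infty,U_{1:n},\dots,U_{n:n})\qquad\text{for all }n.
\]
\item[(b)] Given $\cF_\infty$, the process $(I,\eta)$ has conditional law
$\law(I_\infty)$. Up to null sets, $\cF_\infty=\sigma(I_\infty)$.
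\item[(c)] The map $K\mapsto\law(K)$ is a homeomorphism from $\IS(\infty)$ onto
the set of laws of ergodic EIPs.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.5]{Ger}}]\label{thm:map}
In the same setting, $H:=(S_n(I_n))_{n\in\bN}$ is an EIH and equals
$(h_n(I_\infty))_{n\in\bN}$ almost surely. Sending the law of $(I,\eta)$ to the law
of $H$ defines a continuous affine map from $\EIP$ onto $\EIH$.
\end{theorem}

The convex structure of the two spaces can be read off from these theorems.

\begin{corollary}[{\cite[Corollaries 2.6 and 2.7]{Ger}}]
The space $\EIP$ is affinely homeomorphic to the space of probability measures on
$\IS(\infty)$. The extreme points of $\EIH$ are the laws of $(h_n(K))_{n\in\bN}$
with deterministic $K\in\IS(\infty)$, and they form a compact set.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:EIP}, $\mu\mapsto\int\law(K)\,\mu(dK)$ is a continuous affine
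bijection from a compact space onto $\EIP$; one recovers $\mu$ as the law of
$I_\infty$. For deterministic $K$, the Hewitt--Savage zero-one law shows that
$(h_n(K))_n$ is ergodic under finite permutations, so its law is extreme. These
laws form a compact set by Theorems \ref{thm:EIP}(c) and \ref{thm:map}, and every
element of $\EIH$ is a mixture of them by Theorem \ref{thm:EIH}. There are no
further extreme points, because an extreme point of a compact convex set is the
barycenter only of its own point mass \cite[Proposition 1.4]{Phe}.
\end{proof}

\section{Proofs}\label{sec:proofs}

We use two lemmas. Theorem \ref{thm:EIH} needs only the first.

\begin{lemma}\label{lem:stable}
Let $K$ be an $\IS(\infty)$-valued random variable independent of $U$. Almost
surely, for every $k$:
\begin{enumerate}
\item[(a)] $h_k(K)=S_k\big(\phi^\infty_k(K,U_{1:k},\dots,U_{k:k})\big)$;
\item[(b)] there is $\varepsilon>0$ such that $h_k(A)=h_k(K)$ for all non-empty
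$A\subseteq\Delta$ with $\dha(A,K)<\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $e_k(z)$ with at least two elements has the form $e=S_k([a,b])$ with $a<b$.
Fix such a pair $a,b$ and put $R:=R_{ab}(U_{1:k},\dots,U_{k:k})$. For
$z\in\Delta$,
\[
z\in R\quad\Longrightarrow\quad e_k(z)=e\quad\Longrightarrow\quad z\in\overline R.
\]
The order statistics have a joint density and are independent of $K$. By
Proposition \ref{prop:rect} below, almost surely one of two cases occurs.
\begin{itemize}
\item $K$ meets the open set $R$. Then so does every $A$ close enough to $K$, and
$e\in h_k(A)$.
\item $K$ misses $\overline R$, and so has positive distance from it. Then every
$A$ close enough to $K$ misses $\overline R$, and $e\notin h_k(A)$.
\end{itemize}
Taking $A=K$ gives (a). There are finitely many pairs $a,b$, so (b) follows too.
\end{proof}

Part (a) shows in particular that $h_k(K)$ is measurable. Part (b) holds for all
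$A$ simultaneously, so $A$ may depend on $U$.

The second lemma is a form of \cite[Lemma 3.5]{Ger}. Let $F_n$ be the empirical
distribution function of $U_1,\dots,U_n$, and let
$\delta_n:=\sup_{0\le x\le1}|F_n(x)-x|$. By the Glivenko--Cantelli theorem,
$\delta_n\to0$ almost surely.

\begin{lemma}\label{lem:GC}
If $D\subseteq A\subseteq\Delta$ and $h_n(A)=S_n(\hI)$ with $\hI\in\IS(n)$, then
$\dha(n^{-1}\hI,A)\le2\delta_n$.
\end{lemma}

\begin{proof}
If $e_n(x,y)=S_n([a,b])$ with $a\le b$, then
$(\frac{a-1}n,\frac bn)=(F_n(x),F_n(y-))$, and this point is within $\delta_n$ of
$(x,y)$. This takes care of all $z\in A$ with $e_n(z)\ne\emptyset$, and of all
points of $n^{-1}\hI$ that come from edges with at least two elements. The
remaining points $(x,y)$ of either set satisfy $y-x\le2\delta_n$. Indeed,
$e_n(x,y)=\emptyset$ implies $F_n(y-)\le F_n(x)$, and a singleton gives
$y-x=1/n$, the height of a jump of $F_n$. These points are therefore within
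$2\delta_n$ of $D$, which lies in both sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EIH}]
Take $U$ independent of $H$. Write $H_n=\pi_n(J_n)$, where the permutation $\pi_n$
and the interval system $J_n$ are chosen as functions of $H_n$, and put
$K_n:=n^{-1}J_n$. For $k\le n$ define
\[
f:[k]\to[n],\qquad f(i):=\pi_n(\lceil nU_i\rceil).
\]
Given $H_n$, this map is uniform among all maps $[k]\to[n]$. Hence it is
independent of $H_n$, and it is injective with probability at least
$1-\binom k2/n$. Since
\begin{equation}\label{eq:grid}
\frac{a-1}n<U_i<\frac bn\quad\Longleftrightarrow\quad\lceil nU_i\rceil\in[a,b],
\end{equation}
we have $h_k(K_n)=\{f^{-1}(e):e\in H_n\}$ whenever $f$ is injective. For each
fixed injection $f$ the right-hand side has the law of $H_k$, by exchangeability.
So for every interval hypergraph $\hH$ on $[k]$,
\[
\big|\bP(H_k=\hH)-\bE\,q_{\hH}(K_n)\big|\le\frac1n\binom k2,
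\qquad\text{where }q_{\hH}(C):=\bP(h_k(C)=\hH),\quad C\in\IS(\infty).
\]
The function $q_{\hH}$ is continuous, by Lemma \ref{lem:stable}(b) and dominated
convergence. As $\IS(\infty)$ is compact, a subsequence of $(K_n)$ converges in
law to some $K$, which we take independent of $U$. Then
$\bP(H_k=\hH)=\bE\,q_{\hH}(K)=\bP(h_k(K)=\hH)$ for all $k$ and $\hH$. In both
sequences the $k$th term determines the earlier ones by restriction, so the
sequences have the same law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EIP}]
(a) Put $H_n:=S_n(I_n)$. By \eqref{eq:erase} and Definition \ref{def:EIP}(ii),
almost surely $(H_{n+1})_{|n}=H_n$ for all $n$. Define
\begin{equation}\label{eq:An}
A_n:=\{z\in\Delta:e_n(z)\in H_n\},\qquad I_\infty:=\bigcap_{n}\overline{A_n}.
\end{equation}
These sets have three properties:
\begin{itemize}
\item $D\subseteq A_n$, because $\emptyset\in H_n$;
\item $A_{n+1}\subseteq A_n$, because $e_n(z)=e_{n+1}(z)\cap[n]$;
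\item $h_n(A_n)=H_n$, because an edge $S_n([a,b])$ equals $e_n(x,y)$ for $x$ just
below $U_{a:n}$ and $y$ just above $U_{b:n}$.
\end{itemize}
A decreasing sequence of non-empty compact sets converges to its intersection, so
$I_\infty\in\IS(\infty)$ and $\dha(A_n,I_\infty)\to0$. Lemma \ref{lem:GC} gives
$\dha(n^{-1}I_n,A_n)\le2\delta_n$, whence $n^{-1}I_n\to I_\infty$ almost surely.
Thus $I_\infty$ is $\cF_\infty$-measurable after a change on a null set, and by
\eqref{eq:indep} it is independent of $U$. We may therefore apply Lemma
\ref{lem:stable}(b) to $I_\infty$. Almost surely, for each $k$ and all large $n$,
\begin{equation}\label{eq:rep}
H_k=(H_n)_{|k}=h_n(A_n)_{|k}=h_k(A_n)=h_k(I_\infty).
\end{equation}
Now apply $S_k^{-1}$ and use Lemma \ref{lem:stable}(a).

(b) By (a), $(I,\eta)$ is the process \eqref{eq:sampled} with $K=I_\infty$. Here
$I_\infty$ is $\cF_\infty$-measurable and $U$ is independent of $\cF_\infty$,
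which gives the conditional law. Every $E\in\cF_\infty$ has the form
$\{(I,\eta)\in C\}$ with $C$ Borel, and then
$1_E=\bP(E\mid\cF_\infty)=\law(I_\infty)(C)$ is almost surely a measurable
function of $I_\infty$.

(c) We first check that \eqref{eq:sampled} is an EIP for every $K$ independent of
$U$, random or not. Call this process $(I,\eta)$. Its $\sigma$-field $\cF_{n+1}$
is contained in the one generated by
\[
K,\quad U_{1:n+1},\dots,U_{n+1:n+1},\quad U_{n+2},U_{n+3},\dots.
\]
The latter is independent of $S_{n+1}$, hence of $\eta_n$, which proves (i). Lemma
\ref{lem:stable}(a) gives $S_n(I_n)=h_n(K)$, so (ii) follows from
\eqref{eq:consistent} and \eqref{eq:erase}. Moreover, Lemma \ref{lem:GC} with
$A=K$ shows that $I_\infty=K$ almost surely.

In particular $K\mapsto\law(K)$ is injective. By (b), an EIP is ergodic exactly
when $I_\infty$ is almost surely constant, that is, exactly when its law is
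$\law(K)$ for some $K\in\IS(\infty)$. If $K_m\to K$, then by Lemma
\ref{lem:stable} each coordinate of \eqref{eq:sampled} is almost surely the same
for $K_m$ as for $K$ once $m$ is large. Hence $\law(K_m)\to\law(K)$. Finally, a
continuous bijection from a compact space onto a Hausdorff space is a
homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:map}]
The identity $H_n=h_n(I_\infty)$ is \eqref{eq:rep}. Permuting $U_1,\dots,U_n$
relabels $h_n(I_\infty)$ and preserves the law of $(I_\infty,U)$, so $H$ is an
EIH. Since $H_n$ is a fixed function of $(I_n,\eta_1,\dots,\eta_{n-1})$, the map
on laws is the push-forward under a continuous map, and so is affine and
continuous. Given any EIH, take $K$ from Theorem \ref{thm:EIH}. We have just seen
that \eqref{eq:sampled} is then an EIP with $S_n(I_n)=h_n(K)$, which proves
surjectivity.
\end{proof}

\section{Intersections with random rectangles}\label{sec:rect}

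It remains to prove the fact used in Lemma \ref{lem:stable}.

\begin{proposition}\label{prop:rect}
Let $1\le a<b\le k$. The set
\[
B:=\big\{(K,u)\in\IS(\infty)\times O_k:\
K\cap R_{ab}(u)=\emptyset,\ K\cap\overline{R_{ab}(u)}\neq\emptyset\big\}
\]
is closed in $\IS(\infty)\times O_k$, and each section $B_K:=\{u:(K,u)\in B\}$ has
Lebesgue measure zero.
\end{proposition}

\begin{proof}
Meeting the open rectangle and missing the closed one are both open conditions on
$(K,u)$, so $B$ is closed. As $a<b$, the indices $a-1,a,b,b+1$ are distinct.
Define $w\in\bR^k$ by
\[
w_{a-1}=w_b=-1,\qquad w_a=w_{b+1}=1,\qquad w_i=0\ \text{ otherwise},
\]
ignoring the indices $0$ and $k+1$. Suppose that $u,u+tw\in O_k$ with $t>0$.
Passing from $u$ to $u+tw$ moves each side of the rectangle outwards by $t$,
except for a side on $x=-1$ or $y=2$, which does not meet $\Delta$. Therefore
\[
\Delta\cap\overline{R_{ab}(u)}\subseteq R_{ab}(u+tw),
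\]
and $u\in B_K$ implies $u+tw\notin B_K$. So the Borel set $B_K$ has at most one
point on each line parallel to $w$. By Fubini's theorem it is a null set.
\end{proof}

\begin{remark}
Proposition 4.1 of \cite{Ger} also covers certain random rectangles whose
coordinates have no joint density. We do not recover that generality, and the
representation theorems do not need it. The hypothesis $a<b$ is essential: for
$a=b$ the diagonal always touches the rectangle at the corner $(u_a,u_a)$ without
entering it. This is where it matters that all singletons are edges.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Hierarchies}

Suppose that each $H_n$ is a hierarchy, that is, $[n]\in H_n$ and any two edges
are nested or disjoint. Then the sets $K_n$ in the proof of Theorem \ref{thm:EIH}
contain the point $(0,1)$, and contain no points $(x,y),(x',y')$ with
$x<x'<y<y'$. Both conditions are closed in $\IS(\infty)$, so they hold almost
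surely for $K$. This recovers the representation in law by interval hierarchies
from \cite{FHP}, in the compact form given in \cite[Section 5.1]{Ger}.

\subsection{Martin boundaries}

For $\hI\in\IS(k)$ and $\hJ\in\IS(n)$ with $k\le n$, let $\gamma(\hI,\hJ)$ be the
proportion of $k$-subsets of $[n]$ on which $\hJ$ induces $\hI$ after increasing
renumbering. A sequence $\hJ_m\in\IS(n_m)$ with $n_m\to\infty$ is
\emph{$\gamma$-convergent} if $\gamma(\hI,\hJ_m)$ converges for every $\hI$. The
limit functions, with the topology of pointwise convergence, form the
\emph{Martin boundary}. Put
\[
p_K(\hI):=\bP\big(\phi^\infty_k(K,U_{1:k},\dots,U_{k:k})=\hI\big).
\]
In \cite[Section 5.3]{Ger} the boundary is identified with the help of a separate
argument showing that all its points are extreme, and the first assertion below is
suggested without proof. The urn argument gives both at once.

\begin{corollary}
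A sequence $\hJ_m\in\IS(n_m)$ with $n_m\to\infty$ is $\gamma$-convergent if and
only if $n_m^{-1}\hJ_m$ converges in $\IS(\infty)$. The map $K\mapsto p_K$ is a
homeomorphism from $\IS(\infty)$ onto the Martin boundary.
\end{corollary}

\begin{proof}
Conditioned to be distinct, the numbers $\lceil nU_i\rceil$, $i\le k$, form a
uniform $k$-subset of $[n]$. So \eqref{eq:grid} and Lemma \ref{lem:stable}(a) give
\[
|\gamma(\hI,\hJ)-p_{n^{-1}\hJ}(\hI)|\le\frac1n\binom k2.
\]
The map $K\mapsto p_K$ is continuous by Theorem \ref{thm:EIP}(c). It is injective,
because under $\law(K)$ the function $p_K$ gives the law of each $k^{-1}I_k$, and
$k^{-1}I_k\to K$. By compactness it is a homeomorphism onto its closed image.
Together with the display, this proves the equivalence and shows that every
boundary point is some $p_K$. Every $p_K$ occurs, as the limit along almost every
path $(I_k)$ under $\law(K)$.
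\end{proof}

\end{document}
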